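\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\delta}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Small-World Augmentation of Minor-Free Graphs\\ via Ball Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kleinberg's \emph{small-world} model, every vertex of a graph receives one random long-range contact, and a message is always forwarded to the neighbor or contact closest to its target. Abraham and Gavoille~\cite{AG06} showed that in any $n$-vertex planar or minor-free graph, the contacts can be chosen so that delivery takes $O(\log^4 n)$ expected steps. We reduce this bound to $O(\log n)$, which is optimal. More generally, $k$ contacts per vertex give $O(\log n/\log(k+1))$ expected steps, which is optimal for every $1\le k\le n$. For edge-weighted minor-free graphs we obtain $O(\log^2 n)$ expected steps with one contact, with no dependence on the aspect ratio.
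\end{abstract}

\section{Introduction}

The input to the \emph{small-world augmentation} problem is a connected graph $G=(V,E)$ on $n\ge2$ vertices, with shortest-path distance $\dist$. A \emph{$k$-augmentation} gives each vertex a probability distribution over sets of at most $k$ vertices. Each vertex draws one such set, its \emph{contacts}, independently of the other vertices. \emph{Greedy routing} toward a target $t$ moves from the current vertex $v\neq t$ to a vertex that minimizes $\dist(t,\cdot)$ among the neighbors and contacts of $v$. Distances are always measured in $G$, and ties may be broken by any rule that does not inspect the contacts of unvisited vertices. The \emph{greedy diameter} of the augmentation is the maximum, over all sources and targets, of the expected number of steps. The goal is to make it small, above all for $k=1$.

Kleinberg~\cite{Kle00} introduced this model and gave a $1$-augmentation of the square grid with greedy diameter $O(\log^2 n)$. This is the best possible on grids if all vertices draw the distance to their contact from a common distribution~\cite{DW14}. Later work asked which other graphs can be made navigable. Polylogarithmic bounds are known for graphs of bounded growth~\cite{DHLS06}, bounded doubling dimension~\cite{Sli07}, and bounded treewidth~\cite{Fra05}, whereas some graphs force greedy diameter $2^{\Omega(\sqrt{\log n})}$~\cite{FLL10}. Abraham and Gavoille~\cite{AG06} used shortest-path separators to obtain $O(\log^2 n\log^2\Phi)$ for edge-weighted minor-free graphs of aspect ratio $\Phi$. For unweighted graphs this is $O(\log^4 n)$, which to our knowledge has remained the best bound even for planar graphs.

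On the other side, counting gives a lower bound of $\Omega(\log n)$ for every graph of bounded degree. Flammini, Moscardelli, Navarra and P\'erennes~\cite{FMNP08} matched it for paths, trees, and Cartesian products such as grids. This leaves the following question.

\begin{question}\label{q:main}
Does every planar graph, or more generally every graph excluding a fixed minor, have a $1$-augmentation with greedy diameter $O(\log n)$?
\end{question}

We show that the answer is yes, and we determine the optimal bound for every number of contacts. Throughout, $h\ge4$ is fixed and the constants in $O(\cdot)$ depend only on $h$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected unweighted $K_h$-minor-free graph on $n$ vertices, and let $1\le k\le n$. Then $G$ has a $k$-augmentation with greedy diameter $O(\log n/\log(k+1))$.
\end{theorem}

This is tight on every graph of bounded maximum degree $\Delta$, for example on a path. Indeed, whatever the contacts are, at most $(k+\Delta+1)^\ell$ vertices can be reached from a fixed source within $\ell$ steps. So at least half of the targets need more than $\log(n/2)/\log(k+\Delta+1)$ steps.

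With edge weights our bound is larger, but it does not depend on the weights.

\begin{theorem}\label{thm:weighted}
Let $G$ be a connected $K_h$-minor-free graph on $n$ vertices with positive edge weights, and let $1\le k\le n$. Then $G$ has a $k$-augmentation with greedy diameter $O((\log n/\log(k+1))^2)$. Moreover, one can fix $O(\log n)$ contacts per vertex so that every greedy route has $O(\log n)$ steps.
\end{theorem}

Both proofs rest on a partition of the vertices into $O(\log n)$ levels, which we call a \emph{ball hierarchy}. For each level, a vertex needs just one contact to get any message past that level, provided that the message has passed the earlier ones. If each vertex serves a random level, a message waits $O(\log n)$ steps per level, and this gives Theorem~\ref{thm:weighted}. For Theorem~\ref{thm:main} we arrange that the message waits only once. After one lucky jump, it meets the contacts it needs in the right order, at intervals of $O(1)$ steps.

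Our constants are large, and we do not discuss the time needed to compute the augmentation. We do not know whether one contact per vertex suffices for $O(\log n)$ steps in the weighted case.

\section{Greedy routing for minor-free graphs}

A \emph{ball} is a set $B(t,r)=\{v\in V:\dist(t,v)\le r\}$ with $t\in V$ and $r\ge0$. We write $\dist(v,X)$ for the distance from $v$ to a set $X$, with $\dist(v,\emptyset)=\infty$. Every step of greedy routing strictly decreases the distance to the target, because some neighbor lies on a shortest path. Hence no vertex is visited twice, and we may reveal the contacts of a vertex when the route first arrives there.

\begin{definition}[Ball Hierarchy]\label{def:hierarchy}
A \emph{ball hierarchy} of \emph{depth} $L$ is an ordered partition of $V$ into nonempty \emph{levels} $S_1,\dots,S_L$. A ball is \emph{$j$-clear} if it is disjoint from $S_1\cup\dots\cup S_{j-1}$. The \emph{level-$j$ candidates} of a vertex $v$ are
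\[
C_j(v)=\{x\in S_j:\text{some $j$-clear ball contains both $v$ and $x$}\}.
\]
The \emph{width} of the hierarchy is $\max_{j,v}|C_j(v)|$.
\end{definition}

The following lemma is proved in \S\ref{ss:hierarchy}.

\begin{lemma}\label{lem:hierarchy}
For $1\le k\le n$, every connected $K_h$-minor-free graph on $n$ vertices with positive edge weights has a ball hierarchy of width at most $k$ and depth $O(\log n/\log(k+1))$.
\end{lemma}

\begin{remark}
Ball hierarchies are close relatives of the unique-maximum colorings that Even and Smorodinsky~\cite{ES14} used for online hitting set. For that problem, Zhou, Cao and Zhang~\cite{ZCZ26} recently derived a randomized $O(\log n)$-competitive algorithm from the sparsity of Delaunay graphs, including for balls in minor-free graphs. We use the same sparsity (Claim~\ref{clm:delaunay}). Our application needs a worst-case bound on $|C_j(v)|$ for every vertex and every level.
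\end{remark}

Lemma~\ref{lem:hierarchy} already yields the weighted bound.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Take a hierarchy of width at most $k$ and depth $L$, and fix a target $t$. The \emph{stage} of a vertex $v\ne t$ is the least $j$ with $\dist(t,S_j)\le\dist(t,v)$. Stages never decrease along a route.

If $v$ has stage $j$, then $B(t,\dist(t,v))$ is $j$-clear. So $C_j(v)$ contains a vertex of $S_j$ nearest to $t$. If the contacts of $v$ include $C_j(v)$, the next vertex is within distance $\dist(t,S_j)$ of $t$, and the one after it is strictly closer. Thus the route visits at most one more vertex of stage $j$.

Let each vertex $v$ choose $j\in\{1,\dots,L\}$ uniformly and take $C_j(v)$ as its contacts. The expected number of visited vertices of each stage is at most $L+1$, so the greedy diameter is at most $L(L+1)$. For the second statement, use width $1$ and give $v$ all of $\bigcup_j C_j(v)$. Then every route has at most $2L$ steps.
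\end{proof}

For unweighted graphs we need one more ingredient, at a single constant scale.

\begin{definition}[Cover]\label{def:cover}
A \emph{$D$-cover} of an unweighted graph consists of sets $U_1,U_2,U_3\subseteq V$ such that:
\begin{itemize}
\item {[Padding.]} Every ball of radius $18$ is contained in some $U_a$.
\item {[Diameter.]} Any two vertices joined by a path in $G[U_a]$ are at distance at most $D$ in $G$.
\end{itemize}
\end{definition}

Covers exist because minor-free graphs have asymptotic dimension at most $2$.

\begin{lemma}[Theorem 1.1 in \cite{BBE24}]\label{lem:asdim}
For all $h$ and $r$ there is a number $D_0$ with the following property. The vertex set of every unweighted $K_h$-minor-free graph is covered by three families of sets, such that any two vertices of one set are at distance at most $D_0$, and distinct sets of the same family are at distance more than $r$.
\end{lemma}

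Apply this with $r=37$, and let $U_a$ consist of the vertices within distance $18$ of a set of the $a$-th family. Padding is immediate. Adjacent vertices of $U_a$ are within distance $18$ of the same set, so we obtain a $(D_0+36)$-cover.

\begin{lemma}\label{lem:reduction}
Let $G$ be a connected unweighted graph with a $D$-cover and a ball hierarchy of width at most $k$ and depth $L$. Then $G$ has a $k$-augmentation with greedy diameter at most $(D+2)(21L+1)+19L$.
\end{lemma}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:hierarchy}, \ref{lem:asdim} and~\ref{lem:reduction}. We prove Lemma~\ref{lem:reduction} in \S\ref{ss:augmentation} and \S\ref{ss:analysis}.

\subsection{Constructing the Hierarchy}\label{ss:hierarchy}

In this subsection $G$ has positive edge weights. There is an integer $d=O(h\sqrt{\log h})$ such that every simple $K_h$-minor-free graph on $p$ vertices has at most $dp$ edges~\cite{Kos84,Tho84}. We also use a theorem of Bousquet et al.

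\begin{lemma}[Main theorem of \cite{BCE21}]\label{lem:net}
There is an integer $\gamma\ge1$, depending only on $h$, with the following property. If a family of balls in a $K_h$-minor-free graph has at most $\nu$ pairwise disjoint members, then some set of at most $\gamma\nu$ vertices meets all of its members.
\end{lemma}

The theorem is stated in~\cite{BCE21} for unweighted graphs and balls of arbitrary radii. The weighted case costs a factor of $2$, as follows. Enlarge each radius slightly so that no vertex is at distance exactly that radius from the center. Perturb the weights and radii to rationals without changing any ball, scale them to integers, and subdivide the edges into unit edges. The graph stays $K_h$-minor-free, and balls that intersected still intersect. Apply the unweighted theorem, and replace each chosen subdivision vertex by both ends of its edge.

As in Kirkpatrick's point-location structure~\cite{Kir83}, we build the hierarchy by repeatedly passing to a smaller set of vertices. The first step is a standard fact about Voronoi cells. Call two distinct vertices $x,y\in X$ a \emph{Delaunay pair} of $X\subseteq V$ if $B\cap X=\{x,y\}$ for some ball $B$.

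\begin{claim}\label{clm:delaunay}
Every set $X\subseteq V$ has at most $d|X|$ Delaunay pairs.
\end{claim}

\begin{proof}
Assign each vertex to its nearest vertex of $X$, breaking ties by a fixed order on $X$. If $v$ is assigned to $x$, then so is every vertex on a shortest path from $v$ to $x$. Hence the cells are connected.

Suppose $B(t,r)\cap X=\{x,y\}$. For $z$ on a shortest path from $t$ to $x$ and for $x'\in X\setminus\{x,y\}$,
\[
\dist(z,x')\ge\dist(t,x')-\dist(t,z)>r-\dist(t,z)\ge\dist(z,x).
\]
So this path lies in the cells of $x$ and $y$, and by symmetry so does a shortest path from $t$ to $y$. The two cells are therefore adjacent. Contracting all cells shows that the Delaunay pairs form a minor of $G$.
\end{proof}

The next claim combines a sampling argument in the style of Clarkson and Shor~\cite{CS89} with the minimax theorem. Put $\kappa=17\gamma d$.

\begin{claim}\label{clm:thin}
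Let $H\subseteq V$ be nonempty and let $q\ge2$ be an integer. For $N\subseteq V$ and $u\in V$, define
\[
\Gamma_N(u)=\{x\in H:\text{some ball disjoint from $N$ contains both $u$ and $x$}\}.
\]
There is a set $Z\subseteq V$ with $|Z|\le|H|/q$ such that $|\Gamma_Z(u)|\le\kappa q$ for every $u\in V$.
\end{claim}

\begin{proof}
Let $p=\lfloor|H|/(4\gamma q)\rfloor$, and fix any probability distribution $\sigma$ on $V$. Draw $u_0,\dots,u_p$ from $\sigma$ and $x_0,\dots,x_p$ uniformly from $H$, all independently. Call an index pair $(a,b)$ \emph{good} if $u_a\ne x_b$ and some ball contains $u_a$ and $x_b$ but none of the other $2p$ samples.

If $(a,b)$ is good, then $\{u_a,x_b\}$ is a Delaunay pair of the sampled set, and each of its two vertices was sampled exactly once. So distinct good pairs give distinct Delaunay pairs, and Claim~\ref{clm:delaunay} bounds their number by $d(2p+2)$. By symmetry, $(0,0)$ is good with probability at most $2d/(p+1)$.

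Let $N=\{u_1,\dots,u_p,x_1,\dots,x_p\}$. Given $N$ and $u_0$, the pair $(0,0)$ is good with probability $|\Gamma_N(u_0)\setminus\{u_0\}|/|H|$. Therefore
\[
\E\,|\Gamma_N(u_0)|\le1+\frac{2d|H|}{p+1}\le1+8\gamma dq.
\]
Since $u_0$ is independent of $N$, some fixed set $N$ of at most $2p$ vertices satisfies $\E_{u\sim\sigma}|\Gamma_N(u)|\le1+8\gamma dq$. This holds for every $\sigma$. By the minimax theorem, there is a random set $N$ of at most $2p$ vertices such that
\begin{equation}\label{eq:minimax}
\E\,|\Gamma_N(u)|\le1+8\gamma dq\qquad\text{for every }u\in V.
\end{equation}

Call a ball $B$ \emph{heavy} if $\E\,|B\cap N|>1/2$. At most $4p$ heavy balls are pairwise disjoint. By Lemma~\ref{lem:net}, some set $Z$ with $|Z|\le4\gamma p\le|H|/q$ meets every heavy ball.

Let $x\in\Gamma_Z(u)$. A ball witnessing this is not heavy, so it is disjoint from $N$ with probability at least $1/2$. Hence $\Pr[x\in\Gamma_N(u)]\ge1/2$. Summing over $x$ and using Eq.~\ref{eq:minimax} gives $|\Gamma_Z(u)|\le2+16\gamma dq\le\kappa q$.
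\end{proof}

Claim~\ref{clm:thin} will give a hierarchy of constant width. To reach width $1$, we split each level by the following claim. It extends to unions of balls a sparsity argument that~\cite{BCE21} gives for single balls.

\begin{claim}\label{clm:color}
Let $S\subseteq V$. For each $x\in S$, let $F_x$ be the union of a nonempty finite family of balls, each of which contains $x$. Suppose that every vertex lies in at most $m$ of the sets $F_x$. Then $S$ can be partitioned into at most $26dm+1$ classes so that $F_x\cap F_y=\emptyset$ for all distinct $x,y$ in the same class.
\end{claim}

\begin{proof}
We show that at most $13dm|S|$ pairs $\{x,y\}$ have $F_x\cap F_y\neq\emptyset$. The same bound then holds for every subset of $S$, so the graph of these pairs is $26dm$-degenerate, and the claim follows.

At most $m|S|$ pairs have $x\in F_y$ or $y\in F_x$. Let $M$ be the number of remaining intersecting pairs, and for each of them fix a witness $w\in F_x\cap F_y$. Put each element of $S$ into a set $R$ independently with probability $\theta=1/(6m)$. Say that a remaining pair \emph{survives} if $x,y\in R$ and no other $z\in R$ has $F_z\cap\{x,y,w\}\ne\emptyset$. This happens with probability at least $\theta^2(1-3m\theta)=\theta^2/2$.

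Let $X$ be the set of those $x\in R$ that lie in no $F_z$ with $z\in R\setminus\{x\}$. Every surviving pair lies in $X$. It suffices to show that the surviving pairs form a minor of $G$, since then $M\theta^2/2\le d\,\E|R|=d\theta|S|$, that is, $M\le12dm|S|$.

For $x\in X$, let $f_x(v)$ be the maximum of $r-\dist(t,v)$ over the balls $B(t,r)$ that make up $F_x$. This function is $1$-Lipschitz, and $f_x(v)\ge0$ exactly when $v\in F_x$. Assign each vertex $v$ to the $x\in X$ that maximizes $f_x(v)$, breaking ties by a fixed order on $X$. We make two observations about a ball $B(t,r)$ of $F_x$.
\begin{enumerate}
\item[(i)] Every vertex $z$ on a shortest path from $t$ to $x$ is assigned to $x$. Indeed, for $y\in X\setminus\{x\}$ we have $f_y(x)<0$, so
\[
f_x(z)\ge r-\dist(t,z)\ge\dist(z,x)>f_y(x)+\dist(z,x)\ge f_y(z).
\]
\item[(ii)] Suppose that this ball attains $f_x(v)$, and that $z$ lies on a shortest path from $v$ to $t$. Then $f_x(z)\ge f_x(v)+\dist(v,z)$. Hence $f_x(z)-f_y(z)\ge f_x(v)-f_y(v)$ for all $y\in X$.
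\end{enumerate}
If $v$ is assigned to $x$, then by (ii) and (i) so is every vertex on a walk from $v$ through $t$ to $x$. Thus each cell is connected and contains its own $x$.

Now let $\{x,y\}$ survive, with witness $w$. Then $f_x(w)\ge0>f_z(w)$ for all $z\in X\setminus\{x,y\}$. By (ii) and (i), some walk from $w$ to $x$ stays in the cells of $x$ and $y$. The same holds for a walk from $w$ to $y$. So the two cells are adjacent, and contracting the cells gives the required minor.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hierarchy}]
Fix an integer $q\ge2$. Let $H_0=V$. While $H_i\neq\emptyset$, let $H_{i+1}$ be the set $Z$ that Claim~\ref{clm:thin} gives for $H=H_i$. At most $1+\log_q n$ of these sets are nonempty. The \emph{rank} of $v$ is the largest $i$ with $v\in H_i$. Take the nonempty rank classes as levels, in order of decreasing rank.

Suppose that $S_j$ is the class of rank $i$. Then $S_j\subseteq H_i$, and every $j$-clear ball is disjoint from $H_{i+1}$. Claim~\ref{clm:thin} gives $|C_j(v)|\le\kappa q$ for all $v$.

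If $k\ge2\kappa$, choose $q=\lfloor k/\kappa\rfloor$. The width is at most $k$. Since $k+1\le2\kappa q$, the depth is $O(\log n/\log(k+1))$.

If $k<2\kappa$, choose $q=2$. For $x\in S_j$, let $F_x$ be the union of the $j$-clear balls containing $x$; one of them is $\{x\}$. We have $v\in F_x$ exactly when $x\in C_j(v)$, so Claim~\ref{clm:color} applies to $S_j$ with $m=2\kappa$. Replace each level by its $O(1)$ nonempty classes, listed consecutively. A ball that is clear for a new level was clear for the old level containing it. So a candidate $x$ of $v$ in a new level satisfies $v\in F_x$, and there is at most one such $x$. The new hierarchy has width $1$ and depth $O(\log n)$.
\end{proof}

\subsection{The Augmentation}\label{ss:augmentation}

From now on $G$ is unweighted, and we fix a hierarchy and a cover as in Lemma~\ref{lem:reduction}.

The construction is guided by a process resembling graph burning~\cite{BJR16}. A fire spreads along the edges at unit speed. Every $12$ time units we ignite the vertices of the next level, except those that the fire has reached or nearly reached. A message that keeps up with the fire on its way to the target will meet contacts for the levels in order, because we place the contacts for each level near the front at the time that level is ignited.

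Formally, let $\rho_0(v)=\infty$ for all $v$. For $j=1,\dots,L$, call a vertex $v$ \emph{$j$-far} if $\rho_{j-1}(v)>18$. Let $A_j$ be the set of $j$-far vertices of $S_j$, and define
\begin{equation}\label{eq:rho}
\rho_j(v)=\min\{\rho_{j-1}(v)-12,\ \dist(v,A_j)\}.
\end{equation}
Thus $\rho_j(v)$ is the time from the $j$-th ignition until the existing fire reaches $v$; it is negative if $v$ burned earlier. We have $A_1=S_1\ne\emptyset$. So for $j\ge1$ the function $\rho_j$ is integer-valued and $1$-Lipschitz, and it decreases with $j$.

A vertex $v$ is a \emph{$j$-gate} of \emph{color} $a\in\{1,2,3\}$ if
\[
v\in U_a\quad\text{and}\quad\rho_{j-1}(v)=12+2a.
\]
Claim~\ref{clm:gates} below shows that a vertex is a gate for at most one pair $(j,a)$. The contacts are chosen as follows.
\begin{itemize}
\item A $j$-gate $v$ takes $C_j(v)\cap A_j$ as its contacts.
\item Any other vertex $v$ picks $j\in\{1,\dots,L\}$ uniformly at random. It takes $C_j(v)\cap A_j$ if it is $j$-far, and takes no contacts otherwise.
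\end{itemize}
This is a $k$-augmentation. Note that
\begin{equation}\label{eq:holder}
\text{if $v$ has a contact in $A_j$, then $v$ is a $j$-gate or is $j$-far, and so $\rho_{j-1}(v)\ge14$.}
\end{equation}

\begin{remark}
It would be simpler to make every vertex with $\rho_{j-1}(v)=14$ a $j$-gate. However, a message that has not yet caught up with the fire could then run along the front for a long time without seeing a random contact. The cover breaks the front into pieces of bounded diameter, and the three colors stagger the pieces so that a message moving with the fire still meets one of them.
\end{remark}

\subsection{Routing Analysis}\label{ss:analysis}

We begin with the properties of gates.

\begin{claim}\label{clm:gates}
If a $j$-gate of color $a$ and a $j'$-gate of color $a'$ are equal or adjacent, then $j=j'$ and $a=a'$. No vertex of $A_1\cup\dots\cup A_L$ is a gate. Consequently, a greedy route visits at most $D+1$ gates in a row.
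\end{claim}

\begin{proof}
Let $u$ be the $j$-gate and $v$ the $j'$-gate, with $j\le j'$. By Eq.~\ref{eq:rho}, $\rho_j(u)\le6$. If $j<j'$, then $\rho_{j'-1}(v)\le\rho_j(v)\le7$, which is impossible for a $j'$-gate. So $j=j'$. The even numbers $\rho_{j-1}(u)$ and $\rho_{j-1}(v)$ differ by at most $1$, so $a=a'$.

If $x\in A_j$, then $\rho_{i-1}(x)>18$ for $i\le j$, and $\rho_{i-1}(x)\le0$ for $i>j$. So $x$ is not a gate.

It follows that contacts are never gates. Consecutive gates on a route are therefore adjacent in $G$, and a run of gates is a path in a single $G[U_a]$. The ends of the run are at distance at most $D$, and each step gets closer to the target by $1$. So the run has at most $D$ steps.
\end{proof}

Fix a target $t$. The next claim says when the candidates of a vertex include the ones that are useful for $t$.

\begin{claim}\label{clm:clear}
We have $\rho_L(t)\le6$. Moreover, if $\dist(t,v)<\rho_{j-1}(t)-6$, then $C_j(v)$ contains every $x\in A_j$ with $\dist(t,x)\le\dist(t,v)$.
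\end{claim}

\begin{proof}
Every $y\in S_i$ satisfies $\rho_i(y)\le6$, because either $y\in A_i$ or $\rho_{i-1}(y)\le18$. Taking $y=t$ gives the first statement. For $y\in S_i$ with $i<j$, we get
\[
\dist(t,y)\ge\rho_{j-1}(t)-\rho_{j-1}(y)\ge\rho_{j-1}(t)-6>\dist(t,v).
\]
So the ball $B(t,\dist(t,v))$ is $j$-clear, and it contains both $v$ and $x$.
\end{proof}

For $1\le i\le L$, say that a vertex $v$ is \emph{in phase at level $i$} if
\[
\dist(t,v)\le\rho_i(t)\quad\text{and}\quad\rho_i(v)\le7.
\]
The first condition says that $v$ is at least as close to the target as the fire is. The second says that $v$ is near the front. Once a route is in phase, it stays so regardless of the random choices.

\begin{claim}\label{clm:descent}
If a greedy route visits a vertex in phase at level $i<L$, then within $19$ more steps it reaches $t$ or a vertex in phase at level $i+1$. Consequently, a route that visits a vertex in phase at any level ends within $19L$ more steps.
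\end{claim}

\begin{proof}
Let the route continue as $v_0,v_1,\dots$, where $v_0$ is in phase at level $i$, and assume that it does not end within $19$ steps. Since $\rho_i$ is $1$-Lipschitz, for $0\le s\le19$ we have
\begin{equation}\label{eq:outward}
\dist(t,v_s)\le\rho_i(t)-s,\qquad\text{and hence}\qquad\rho_i(v_s)\ge s.
\end{equation}
For $j\le i$ we have $\dist(t,A_j)\ge\rho_j(t)\ge\rho_i(t)$. So none of these steps uses a contact in $A_1\cup\dots\cup A_i$.

\medskip\noindent\emph{Reaching a gate.}
Suppose that $\rho_i(v_s)\le18$ and that $v_s$ is not an $(i+1)$-gate. Then $v_s$ is not $(i+1)$-far, and $\rho_{i+1}(v_s)\le6$. By Eq.~\ref{eq:holder}, it has no contact in any $A_j$ with $j>i$. So the step from $v_s$ follows an edge of $G$.

Choose $a$ with $B(v_0,18)\subseteq U_a$. We claim that if $s\le18$ and none of $v_0,\dots,v_s$ is an $(i+1)$-gate, then these vertices form a path in $G$ and $\rho_i(v_s)<12+2a$. This holds for $s=0$, since $\rho_i(v_0)\le7$. If it holds for $s-1$, then the step to $v_s$ follows an edge, so $v_s\in U_a$ and $\rho_i(v_s)\le12+2a$. Equality would make $v_s$ an $(i+1)$-gate, which completes the induction.

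By Eq.~\ref{eq:outward}, $\rho_i(v_{18})\ge18\ge12+2a$. So there is a first $(i+1)$-gate $v_g$ with $g\le18$, and $v_0,\dots,v_g$ is a path in $G$. Thus
\begin{equation}\label{eq:gate}
14\le\rho_i(v_g)\le\min\{18,\ 7+g\},
\end{equation}
and in particular $g\ge7$.

\medskip\noindent\emph{Passing the gate.}
By Eq.~\ref{eq:outward}, $\dist(t,v_g)<\rho_i(t)-6$. By Claim~\ref{clm:clear}, every vertex of $A_{i+1}$ that is at least as close to $t$ as $v_g$ is a contact of $v_g$. Hence
\begin{equation}\label{eq:passed}
\dist(t,v_s)\le\dist(t,A_{i+1})\qquad\text{for all }s\ge g+1.
\end{equation}
If the step from $v_g$ follows an edge, then $\rho_{i+1}(v_{g+1})\le\rho_i(v_g)+1-12$. If it uses a contact, then $v_{g+1}\in A_{i+1}$ and $\rho_{i+1}(v_{g+1})\le0$. In both cases Eq.~\ref{eq:gate} gives
\begin{equation}\label{eq:after}
\rho_{i+1}(v_{g+1})\le\min\{7,\ g-4\}.
\end{equation}

\medskip\noindent\emph{Returning to phase.}
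By Eq.~\ref{eq:rho}, Eq.~\ref{eq:outward} and Eq.~\ref{eq:passed}, we have $\dist(t,v_s)\le\rho_{i+1}(t)$ whenever $s\ge\max\{g+1,12\}$. If $g+1\ge12$, then $v_{g+1}$ is in phase at level $i+1$ by Eq.~\ref{eq:after}.

Otherwise, we show that $\rho_{i+1}(v_s)\le s-5$ for $g+1\le s\le12$. The case $s=g+1$ is Eq.~\ref{eq:after}. Suppose that the bound holds for some $s<12$. By Eq.~\ref{eq:holder}, $v_s$ has no contact in any $A_j$ with $j>i+1$. By Eq.~\ref{eq:passed}, it does not use a contact in $A_{i+1}$. So it follows an edge, and the bound holds for $s+1$. Therefore $\rho_{i+1}(v_{12})\le7$, and $v_{12}$ is in phase at level $i+1$.

\medskip
Finally, a vertex in phase at level $L$ is within distance $6$ of $t$ by Claim~\ref{clm:clear}. So the route ends within $19(L-1)+6\le19L$ steps of any vertex in phase.
\end{proof}

It remains to bound the time before the route is first in phase. Call an integer $r\ge0$ \emph{exceptional} if $\rho_j(t)-18\le r\le\rho_j(t)+1$ for some $1\le j\le L$. There are at most $20L$ exceptional integers.

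\begin{claim}\label{clm:ascent}
Suppose that the route arrives at a vertex $v\ne t$ that is not a gate, and that $r=\dist(t,v)$ is not exceptional. Conditioned on the route so far, the next vertex is in phase with probability at least $1/L$.
\end{claim}

\begin{proof}
Since $\rho_L(t)\le6$ and $r$ is not exceptional, we have $r>\rho_L(t)$. Let $j$ be the least index with $\rho_j(t)<r$. Using again that $r$ is not exceptional,
\[
\rho_j(t)+2\le r<\rho_{j-1}(t)-18.
\]
In particular $\rho_j(t)<\rho_{j-1}(t)-12$, so $\rho_j(t)=\dist(t,A_j)$ by Eq.~\ref{eq:rho}. Also $\rho_{j-1}(v)\ge\rho_{j-1}(t)-r>18$, so $v$ is $j$-far. By Claim~\ref{clm:clear}, $C_j(v)$ contains a vertex of $A_j$ nearest to $t$.

With probability $1/L$, the vertex $v$ picks level $j$. Its contacts then lie in $A_j$, and the best of them is at distance $\rho_j(t)\le r-2$ from $t$. Every neighbor of $v$ is at distance at least $r-1$. So the next vertex $x$ lies in $A_j$ and has $\dist(t,x)=\rho_j(t)$. As $\rho_j(x)\le0$, it is in phase at level $j$.
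\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Fix a source and a target $t$. The \emph{initial part} of the route consists of the vertices before the first one that equals $t$ or is in phase at some level. Let $Y$ be the number of non-gates in the initial part.

The distances to $t$ along the route are distinct, so at most $20L$ of these non-gates are at an exceptional distance. By Claim~\ref{clm:ascent}, each of the others is the last vertex of the initial part with conditional probability at least $1/L$. Their expected number is therefore at most $L$, and $\E\,Y\le21L$.

The gates of the initial part form at most $Y+1$ runs, each with at most $D+1$ vertices by Claim~\ref{clm:gates}. So the initial part has at most $(D+2)(Y+1)$ vertices. By Claim~\ref{clm:descent}, the rest of the route takes at most $19L$ steps. The expected total is at most $(D+2)(21L+1)+19L$.
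\end{proof}

\end{document}
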